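# The dual Steenrod algebra of an elementary abelian $p$-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=(\mathbb Z/p)^n$ and let $H$ represent $G$-equivariant Bredon cohomology with constant coefficients $\mathbb F_p$. For all $p$ and $n$ we compute the ring $\pi_*^G(S^W\wedge H\wedge H)$, as $W$ runs over all representations. The dual Steenrod algebra is in general not flat over the coefficient ring, but we prove that it is always flat as a sheaf on a natural projective variety. The resulting Hopf algebroid is Morita equivalent to an explicit one with Milnor-type generators. This gives an Adams spectral sequence with an algebraic second page. For the Klein four-group we also split $H\wedge H$ explicitly and describe its homotopy in every $RO(G)$-degree.

## 1. Introduction

Let $k=\mathbb F_p$ and $H=H\underline k$. To compute equivariant stable homotopy groups with $H$, one needs the coefficients $\pi_\star^GH$ and the dual Steenrod algebra $\pi_\star^G(H\wedge H)$.

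For elementary abelian groups, the coefficients were studied by Holler–Kriz [HoK] and Hausmann–Schwede [HS]. Rank two was treated further by Ellis-Bloor [EB], Deng–Voineagu [DV] and Ghosh–Kumar [GK]. To my knowledge, the dual Steenrod algebra has been computed only for groups of prime order; see [Pa] for a recent account. The best previous results are these.

* Hu–Kriz [HuK] computed it for $C_2$, where it is free over the coefficients.
* Sankar–Wilson [SW] and Hu–Kriz–Somberg–Zou [HKSZ] computed it for $C_p$ with $p$ odd, where it is not flat.
* For $p$-groups, Sankar [Sa] split the module $H\wedge H$ in terms of Steinberg summands of equivariant classifying spaces. That splitting does not give the homotopy groups or the ring structure.
* Bhattacharya–Waugh–Zeng–Zou [BWZZ] constructed families of operations for all finite groups. Pan [Pa] computed the integer-graded operations for cyclic $p$-groups.
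* Greenlees [Gr] constructed Adams spectral sequences from Borel (co)homology and proved convergence theorems for $p$-groups.

This paper treats $G=(\mathbb Z/p)^n$ for all $p$ and all $n\ge1$.

### Notation

We view $\lambda\in G^*=\operatorname{Hom}(G,k)$ as a character, real if $p=2$ and complex if $p$ is odd. The letter $W$ denotes a direct sum of nontrivial characters. Dimensions are real and gradings are homological. **When $p=2$, omit all the symbols $s_\lambda,c_\lambda,\tau_i,\sigma_i$ below.**

The ring $R=H^{-*}(BG;k)$ is generated by the Euler classes $x_\lambda$ and the degree $-1$ classes $s_\lambda$, both linear in $\lambda$. Write $x_W$ for the Euler class of $W$, and put
$$L=R[x_\lambda^{-1}:\lambda\ne0],\qquad F=k[x_\lambda^{-1},\,s_\lambda x_\lambda^{-1}:\lambda\neq0]\subset L .$$

Let $A=k[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots)$ be the classical dual Steenrod algebra [Mi]. With $\xi_0=1$, put
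$$\xi(z)=\sum_{i\ge0}\xi_iz^{p^i},\qquad \tau(z)=\sum_{i\ge0}\tau_iz^{p^i}.$$
Let $\hat R$ be the graded ring with $\hat R_d=\prod_jR_{d-j}\otimes A_j$, and define $\hat L$ in the same way. Set
$$x_\lambda'=\xi(x_\lambda),\qquad s_\lambda'=s_\lambda+\tau(x_\lambda).$$
Since $x_\lambda'/x_\lambda$ is a unit of $\hat R$, these formulas define a ring map $L\to\hat L$, written $f\mapsto f'$. Primes never denote derivatives.

Finally, $[V]=\sum_d(\dim V_d)q^d$ denotes a Poincaré series, and
$$\phi_m=\prod_{i=0}^{m-1}\frac{1+(p^i-1)q}{1-q}.$$

### Results

**Theorem A.** *The map $F\otimes A\otimes F\to\hat L$, $f\otimes\alpha\otimes g\mapsto f\alpha g'$, is injective. Let $\Omega$ be its image. There is an isomorphism of multigraded rings*
$$\bigoplus_W\pi_*^G(S^W\wedge H\wedge H)\;\cong\;\bigoplus_W\big(\Omega\cap x_W^{-1}\hat R\big).$$
*The two units are $f\mapsto f$ and $f\mapsto f'$. The summand indexed by $W$ has Poincaré series*
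$$[A]\sum_{B\le G}q^{\dim W^B}\Big(\frac q{q-1}\Big)^{n-\operatorname{rk}B}\phi_{\operatorname{rk}B}^{\,2}.$$

For example, when $G=C_2$ the element $x^{-1}+\xi(x)^{-1}=\xi_1+\xi_1^2x+\cdots$ of $\Omega$ has no pole. It is the degree one generator of Hu and Kriz.

Let $Y$ be the closure of $\mathbb A^n=\operatorname{Spec}k[x_\lambda]$ in $\prod_{\lambda\ne0}\mathbb P^1$, embedded by the functions $x_\lambda$. Varieties of this kind were studied in [AB]. For the Klein group, $Y$ is the surface defined by the cubic relation in [EB, DV].

In §4 we attach a graded quasi-coherent sheaf $\widetilde M$ on $Y$ to each $H$-module $M$. Put $\mathcal O=\widetilde H$ and $\mathcal A=\widetilde{H\wedge H}$. Thus $\mathcal A$ is the sheaf associated with the ring in Theorem A. For $\alpha\in RO(G)$, write $\widetilde M(\alpha)$ for the sheaf of $S^\alpha\wedge M$.

**Theorem B.**

1. *The sheaf $\mathcal A$ is flat over $\mathcal O$.*
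2. *We have $H^0(Y,\mathcal A(W))=\pi_*^G(S^W\wedge H\wedge H)$, and the higher cohomology of $\mathcal A(W)$ vanishes.*
3. *For every $\alpha\in RO(G)$ there is a spectral sequence, concentrated in $0\le s\le n$,*
$$H^s(Y,\mathcal A(\alpha))_t\Longrightarrow\pi_{t-s}^G(S^\alpha\wedge H\wedge H).$$

The variety $Y$ has an affine cover indexed by the subgroups $K\le G$, and each chart comes from a localization $E_K$ of $H$. Put $E=\prod_KE_K$. The factor $b=E_0$ of the trivial subgroup has $\pi_*^Gb=R$ and represents Borel cohomology. Write $E_*X=\pi_*^G(E\wedge X)$, and similarly for $b$.

Let $e(z)=\prod_{\lambda\in G^*}(z-x_\lambda)$. Put $e_i=z^{p^i}$ for $i<n$ and $e_i=e^{p^{i-n}}$ for $i\ge n$. Each $e_i$ is additive and monic of degree $p^i$. Expanding the powers $z^{p^j}$ in this basis defines $t_i,\sigma_i\in\hat R$ by
$$\xi(z)=\sum_{i\ge0}t_ie_i(z),\qquad \tau(z)=\sum_{i\ge0}\sigma_ie_i(z).$$
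Comparing coefficients of $z$ gives $t_0=1-\Delta t_n$, where $\Delta=\prod_{\lambda\ne0}(-x_\lambda)$. For $\lambda\ne0$ put $w_\lambda=\sum_{i<n}t_ix_\lambda^{p^i-1}$.

**Theorem C.** *The pair $(E_*,E_*E)$ is a flat Hopf algebroid. Its category of comodules is equivalent to that of $(R,\Gamma)$, where*
$$\Gamma=b_*b=R[t_1,t_2,\dots][w_\lambda^{-1}:\lambda\ne0]\otimes\Lambda(\sigma_0,\sigma_1,\dots),$$
*with no further relations, and*
$$\eta_R(x_\lambda)=x_\lambda w_\lambda,\qquad \eta_R(s_\lambda)=s_\lambda+\sum_{i<n}\sigma_ix_\lambda^{p^i}.$$
*For every bounded below $G$-spectrum $X$ there is a conditionally convergent spectral sequence*
$$\operatorname{Ext}^{s,t}_\Gamma(R,b_*X)\Longrightarrow\pi_{t-s}^G(X_p^\wedge).$$

Convergence is of the kind known from [Gr]. What is new is the uncompleted Hopf algebroid $\Gamma$ and its equivalence with the one coming from $H\wedge H$.

For the last theorem, let $\rho=1\oplus\bar\rho$ be the real regular representation of the Klein group and put $V_i=(2^i-1)\rho$. Let $P=\mathbb P(\bar\rho)$ be the real projective plane, based at a fixed point.

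**Theorem D.** *Let $p=2$.*

1. *If $n=2$, there is an equivalence of $H$-modules $H\wedge H\simeq H\wedge Z$, where*
$$Z=(S^0\vee S^1)\wedge\bigwedge_{i\ge1}\Big(\bigvee_{m\ge0}S^{mV_i}\Big)\wedge\bigwedge_{i\ge0}\Big(S^0\vee(S^{V_i+1}\wedge P)\vee S^{V_{i+1}+1}\Big).$$
2. *If $n=2$, the spectral sequence of Theorem B collapses for every $\alpha\in RO(G)$.*
3. *If $n\ge2$, then $\pi_\star^G(H\wedge H)$ is not flat over $\pi_\star^GH$.*

The spectral sequence of Theorem B also collapses when $n=1$, since it has only two columns. In the remaining cases I do not determine its differentials for general virtual $\alpha$.

## 2. Flabby modules

All modules are $H$-modules in genuine $G$-spectra. Inductions on the rank start at the trivial group.

Call a module $N$ **flabby** if the restriction $\pi_*^GN\to\pi_*^BN$ is onto for every $B\le G$. Flabbiness is preserved by shifts, sums, filtered colimits and restriction to subgroups.

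**Lemma 2.1.** *Every smash power $H^{\wedge j}$, $j\geq1$, is flabby.*

*Proof.* Choose a retraction $r\colon G\to B$. Inflation $r^*$ is symmetric monoidal and is left adjoint to $(\ker r)$-fixed points. The $(\ker r)$-fixed points of $H$ are the $B$-spectrum $H$, so there is a counit $r^*H\to H$. Its restriction to $B$ is a unital self-map of $H$, hence the identity. Therefore inflation followed by the counit is a section of restriction on the homotopy of $H^{\wedge j}$. ∎

Let $\lambda\neq0$ have kernel $B$. The sphere $S^\lambda$ is obtained from $S^0$ by attaching one cell $G/B\times D^j$ for each $1\le j\le\dim\lambda$. We have $\pi_*^G(G/B_+\wedge N)=\pi_*^BN$. The attaching maps induce the transfer and, for odd $p$, the map $1-g$, where $g$ generates $G/B$.

Both maps vanish for $N=H$. So $\pi_*^G(S^\lambda\wedge H)$ has a basis $a_\lambda,c_\lambda,u_\lambda$ in degrees $0,1,\dim\lambda$. On a subgroup where $\lambda$ is nontrivial, these restrict to the classes of the same names. On $B$, the class $u_\lambda$ restricts to a unit and the others restrict to zero.

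Put $Q_\lambda N=\pi_*^G((S^\lambda/S^0)\wedge N)$. The next lemma abstracts an argument given by Hausmann and Schwede [HS, §2] for $N=H$ and $p=2$.

**Lemma 2.2.** *Let $N$ be flabby, $\lambda\ne0$ and $B=\ker\lambda$.*

(a) *If $p=2$, then $Q_\lambda N=\pi_{*-1}^BN$. If $p$ is odd, there is a natural exact sequence*
$$0\to\pi_{*-1}^BN\xrightarrow{\,i\,}Q_\lambda N\xrightarrow{\,j\,}\pi_{*-2}^BN\to0.$$

(b) *The sequence*
$$0\to\pi_*^GN\xrightarrow{a_\lambda}\pi_*^G(S^\lambda\wedge N)\xrightarrow{\,\partial\,}Q_\lambda N\to0$$
*is exact. Its middle term is spanned by products of $a_\lambda,c_\lambda,u_\lambda$ with elements of $\pi_*^GN$.*

(c) *The module $S^\lambda\wedge N$ is flabby.*

*Proof.* Every element of $\pi_*^BN$ is restricted from $G$, so $1-g$ acts as zero. This gives (a).

Let $y\in\pi_*^GN$. For $p=2$ we have $\partial(u_\lambda y)=\operatorname{res}y$. For odd $p$ we have, up to signs,
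$$j\partial(u_\lambda y)=\operatorname{res}y,\qquad \partial(c_\lambda y)=i(\operatorname{res}y).\tag{1}$$
So these products span $Q_\lambda N$, and (b) follows from the long exact sequence.

For (c), let $C\le G$. The group $\pi_*^C(S^\lambda\wedge N)$ is spanned by products of the restrictions of $a_\lambda,c_\lambda,u_\lambda$ with $\pi_*^CN$. This follows from (b) for $C$ if $\lambda|_C\ne0$, and from the invertibility of $u_\lambda$ otherwise. All these products are restricted from $G$. ∎

Geometric fixed points satisfy $\pi_*\Phi^GN=\operatorname{colim}_W\pi_*^G(S^W\wedge N)$, with the colimit taken along the $a_\lambda$. Hence, for flabby $N$,
$$\pi_*^G(S^W\wedge N)\subset\pi_*\Phi^GN.\tag{2}$$

**Lemma 2.3.** *Let $f\colon N\to M$ be a map of flabby modules that is injective on $\pi_*^B$ for all $B\le G$. Then $f$ is injective on $\pi_*\Phi^G$, and inside $\pi_*\Phi^GM$ we have*
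$$\pi_*^G(S^W\wedge N)=\pi_*\Phi^GN\cap\pi_*^G(S^W\wedge M).$$

*Proof.* By Lemma 2.2(a), $Q_\lambda f$ is injective. Lemma 2.2(b) then shows that $S^\lambda\wedge f$ is injective on $\pi_*^G$. It also shows that an element of $\pi_*^G(S^\lambda\wedge N)$ is divisible by $a_\lambda$ whenever its image is.

The same argument applies over each subgroup on which $\lambda$ is nontrivial. Over the other subgroups, $S^\lambda\wedge f$ is a shift of $f$. So $S^\lambda\wedge f$ again satisfies the hypothesis. Iterate and pass to the colimit. ∎

**Lemma 2.4.** *Let $N$ be flabby, with every $\pi_*\Phi^BN$ bounded below and of finite type. Put $v=q/(q-1)$. Then*
$$[\pi_*^GN]=\sum_{B\le G}v^{\,n-\operatorname{rk}B}\,[\pi_*\Phi^BN].$$

*Proof.* Replace $N$ by $S^\lambda\wedge N$. By Lemma 2.2, the left side increases by $(q+\dots+q^{\dim\lambda})[\pi_*^{\ker\lambda}N]$. The right side increases by $(q^{\dim\lambda}-1)v$ times the corresponding sum for $\ker\lambda$. These increments agree, by induction on the rank.

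So the difference of the two sides is the same for all $S^W\wedge N$. Let all multiplicities in $W$ tend to infinity. Then both sides converge coefficientwise to $[\pi_*\Phi^GN]$, so the difference is zero. ∎

## 3. Proof of Theorem A

As in [HuK], we compare with the Borel completion $N^h=\operatorname{Map}(EG_+,N)$. The classes $u_\lambda$ act invertibly on $N^h$, and $a_\lambda/u_\lambda=x_\lambda$. Hence $\pi_*\Phi^G(N^h)$ is obtained from $\pi_*^G(N^h)$ by inverting the $x_\lambda$. The image of $\pi_*^G(S^W\wedge N^h)$ in it is $x_W^{-1}\pi_*^G(N^h)$.

We first recover a result of Holler and Kriz [HoK].

**Lemma 3.1.** *We have $\pi_*\Phi^GH=F$, $\ \pi_*^G(S^W\wedge H)=F\cap x_W^{-1}R$, and $[F]=\phi_n$.*

*Proof.* Both $H$ and $H^h$ are flabby, and $\pi_*^BH=k$ injects into $\pi_*^BH^h$. So Lemma 2.3 applies and embeds $\pi_*\Phi^GH$ in $L$.

The class $c_\lambda/u_\lambda\in R_{-1}$ is therefore nonzero. It vanishes on $\ker\lambda$, so it is a nonzero multiple of $s_\lambda$. By Lemma 2.2(b), the image of $\pi_*\Phi^GH$ is $F$. The second claim now follows from Lemma 2.3.

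For $N=H$, Lemma 2.4 determines $[F]$ recursively in the rank. The standard identity
$$X^n=\sum_m\binom nm_p\prod_{i<m}(X-p^i),$$
evaluated at $X=1/v$, shows that the solution is $\prod_{i<n}(1-p^iv)=\phi_n$. ∎

Let $x_1,\dots,x_n$ and $s_1,\dots,s_n$ correspond to a basis of $G^*$. The Moore determinant $\det(x_j^{p^i})_{0\le i<n,\,1\le j\le n}$ is a product of nonzero $k$-linear forms, so it is a unit of $L$.

**Lemma 3.2.** *The map $L\otimes A\otimes L\to\hat L$, $f\otimes\alpha\otimes g\mapsto f\alpha g'$, is injective.*

*Proof.* After clearing denominators it suffices to treat $L\otimes A\otimes R$. A given element involves only the subalgebra $A_{<m}$ generated by the $\xi_i,\tau_i$ with $i<m$, for some $m\ge1$. In $\hat L$, set $\xi_i=\tau_i=0$ for $i\ge m+n$.

The matrix $(x_j^{p^i})_{m\le i<m+n}$ is invertible over $L$. So the elements $x_j',s_j'$ arise from the variables $\xi_i,\tau_i$, $m\le i<m+n$, by an invertible affine-linear substitution over $L\otimes A_{<m}$. They are therefore free graded-commutative generators over that ring. ∎

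*Proof of Theorem A.* Inflation from the trivial group gives a ring map $Hk\to H$ that is an underlying equivalence. It makes $\Phi^GH$ an $Hk$-algebra, so
$$\pi_*\Phi^G(H\wedge H)=\pi_*(\Phi^GH\wedge\Phi^GH)=F\otimes A\otimes F.$$
It also gives
$$\pi_*^G(H\wedge H)^h=\pi_*\operatorname{Map}(BG_+,Hk\wedge Hk)=\hat R .$$
In particular $(H\wedge H)^h$ is flabby. By Milnor's coaction formulas, the right unit $R\to\hat R$ is $f\mapsto f'$.

It follows that $H\wedge H\to(H\wedge H)^h$ induces $f\otimes\alpha\otimes g\mapsto f\alpha g'$ on $\pi_*\Phi^G$. This map is injective by Lemma 3.2, and the same holds for every subgroup. By Lemma 2.1 and (2), the completion map is then injective on every $\pi_*^B$.

Lemma 2.3 now gives the asserted isomorphism. It is multiplicative because all the maps used are. The Poincaré series follows from Lemma 2.4 applied to $S^W\wedge H\wedge H$. ∎

More generally, (2) embeds $\pi_*^G(S^W\wedge H^{\wedge j})$ in $F\otimes(A\otimes F)^{\otimes(j-1)}$. So the remaining structure maps are restrictions of classical ones. For example, the map inserting a unit in the middle is
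$$f\otimes\alpha\otimes g\longmapsto\sum f\otimes\alpha_{(1)}\otimes1\otimes\alpha_{(2)}\otimes g .$$

## 4. Proof of Theorem B

### Sheaves and descent

By Lemma 3.1, the subring of $\bigoplus_W\pi_*^G(S^W\wedge H)$ generated by the $a_\lambda$ and $u_\lambda$ is the multihomogeneous coordinate ring of $Y$. Define $\widetilde M$ to be the sheaf associated with the multigraded module $\bigoplus_W\pi_*^G(S^W\wedge M)$. It retains the integer grading. For $p=2$, the sheaf $\mathcal O$ is the structure sheaf of $Y$. For odd $p$ it is a nilpotent extension of the structure sheaf.

We use the charts of Balmer and Gallauer [BG]. For $K\le G$, let $E_K$ be the idempotent commutative $H$-algebra obtained by inverting
$$u_\lambda\ \text{ if }\lambda|_K=0,\qquad a_\lambda\ \text{ if }\lambda|_K\ne0 .$$
Let $U_K\subset Y$ be the affine open set where these sections do not vanish. Then
$$\widetilde M(U_K)=\pi_*^G(E_K\wedge_HM).$$

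At any point of $Y$, the $\lambda$ with $x_\lambda\ne\infty$ form, together with $0$, a subgroup of $G^*$. Indeed, the identity $x_{\lambda+\mu}=x_\lambda+x_\mu$ persists wherever the right side is regular. Hence the $U_K$ cover $Y$.

The ring $R_K=\pi_*^GE_K$ is a finitely generated subring of $L$. The restriction of $E_K$ to a subgroup $B$ is the corresponding $B$-spectrum if $K\le B$, and is zero otherwise.

**Lemma 4.1.** *Let $N$ be a module.*

(a) *If $\pi_*^G(S^W\wedge N)=0$ for all $W$, then $N=0$.*

(b) *If $\widetilde N=0$, then $N=0$.*

*Proof.* (a) For $\lambda\ne0$ we have $Q_\lambda(S^W\wedge N)=0$. This forces $\pi_*^{\ker\lambda}(S^W\wedge N)=0$: for $p=2$ it is the same statement, and for odd $p$ the operator $1-g$ is both bijective and nilpotent. By induction, $N$ vanishes on all proper subgroups. Since also $\pi_*^GN=0$, we get $N=0$.

(b) For each $\lambda$, invert one of $a_\lambda$ and $u_\lambda$. Any such localization of $N$ vanishes by (a). So it suffices to show that $M[a_\lambda^{-1}]=M[u_\lambda^{-1}]=0$ implies $M=0$.

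Since $u_\lambda$ is a unit over $\ker\lambda$, such a module $M$ vanishes on $\ker\lambda$. Then $a_\lambda$ acts invertibly on $M$, so $M=M[a_\lambda^{-1}]=0$. ∎

The smash product over $H$ of the fibres of all the maps $H\to E_K$ has zero sheaf, so it vanishes. Thus every module $M$ is the limit of the finite punctured cube with vertices
$$E_{K_0}\wedge_H\dots\wedge_HE_{K_s}\wedge_HM.\tag{3}$$
The first page of the associated spectral sequence is the Čech complex of $\widetilde M$. Since $\dim Y=n$, this proves **B(3)**.

For **B(2)**, we show that the augmented Čech complex
$$\check C(N):\qquad 0\to\pi_*^GN\to\prod_K\widetilde N(U_K)\to\cdots$$
is exact for every flabby $N$. Apply Lemma 2.2 to $N$ and its localizations, which are all flabby. It shows that $\check C(N)\to\check C(S^\lambda\wedge N)$ is injective. The cokernel is an extension of shifts of the augmented Čech complex for the group $\ker\lambda$, and so is exact by induction.

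Passing to the colimit over $W$, we find that $\check C(N)$ is quasi-isomorphic to $\check C(E_G\wedge_HN)$. The latter is contractible, because $U_G$ belongs to the cover.

### Flatness

The following criterion is in the spirit of Landweber's exact functor theorem. With $X=H$ it proves **B(1)**.

**Proposition 4.2.** *Let $X$ be a $G$-spectrum such that $H\wedge X$ is flabby. For $K\le B\le G$ put $M^B=\pi_*^B(E_K\wedge X)$ and $R_K^B=\pi_*^BE_K$, and write $M=M^G$.*

(a) *The module $M$ is flat over $R_K$, and $M\otimes_{R_K}R_K^B=M^B$.*

(b) *If $H_*(\Phi^BX;k)\ne0$ for all $B$, then $M$ is faithfully flat.*

*Proof.* We use induction on the rank, together with two observations. Let $T$ be the set of nonzero $\lambda$ with $\lambda|_K=0$.

First, inverting $x_\lambda$ for all $\lambda\in T$ makes every $a_\mu$ invertible. The resulting localization of $M$ is
$$\pi_*(\Phi^GE_K\wedge\Phi^GX)=\pi_*\Phi^GE_K\otimes H_*(\Phi^GX;k).\tag{4}$$
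It is free over the corresponding localization of $R_K$.

Second, for $\lambda\in T$ and $B=\ker\lambda$ we claim that
$$M\otimes^{\mathbf L}_{R_K}R_K^B\simeq M^B.\tag{5}$$
The module $E_K\wedge X$ is flabby and $u_\lambda$ is invertible on it. By Lemma 2.2, $x_\lambda$ is a non-zero-divisor on $M$, and likewise on $R_K$. For $p=2$ the quotients are $M^B$ and $R_K^B$, which gives (5). For odd $p$, formula (1) shows that
$$\cdots\xrightarrow{s_\lambda}M/x_\lambda\xrightarrow{s_\lambda}M/x_\lambda\to M^B\to0$$
is exact. The same sequence for $X=S^0$ is a free resolution of $R_K^B$ over $R_K/x_\lambda$. This gives (5) again. Iterating (5) proves the base change formula.

Suppose that $M$ is not flat. Since $R_K$ is Noetherian, we can choose a homogeneous ideal $I$ maximal subject to $\operatorname{Tor}_{>0}^{R_K}(M,R_K/I)\ne0$. A prime filtration of $R_K/I$ shows that $I$ is prime. There are two cases.

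* Suppose $x_\lambda\in I$ for some $\lambda\in T$. The nilpotent element $s_\lambda$ also lies in $I$, so $R_K/I$ is a module over $R_K^{\ker\lambda}$. By (5) and induction, the Tor groups vanish.
* Suppose no such $x_\lambda$ lies in $I$. By maximality, $\operatorname{Tor}_{>0}(M,R_K/(I,x_\lambda))=0$. So each $x_\lambda$ with $\lambda\in T$ acts bijectively on $\operatorname{Tor}_{>0}(M,R_K/I)$. By (4), these groups vanish.

Both cases are contradictory, which proves (a). Under the hypothesis of (b), the same two cases show that $M/IM\ne0$ for every homogeneous prime $I$. ∎

## 5. Proof of Theorem C

**The ring $\Gamma$.** The spectrum $b\wedge b$ is obtained from $H\wedge H$ by inverting both images of each $u_\lambda$. In Theorem A these images are $x_\lambda^{-1}$ and $x_\lambda'^{-1}$, in the summand indexed by $\lambda$. Since $x_W'/x_W$ is a unit of $\hat R$ and $\bigcup_Wx_WF=L$, we get
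$$\Gamma=\bigcup_Wx_Wx_W'\big(\Omega\cap x_W^{-2}\hat R\big)=(L\cdot A\cdot L')\cap\hat R.\tag{6}$$

Let $\Gamma_0$ be the abstract ring displayed in Theorem C. Evaluating the expansions of $\xi$ and $\tau$ at $z=x_\lambda$ gives
$$x_\lambda'=\sum_{i<n}t_ix_\lambda^{p^i}=x_\lambda w_\lambda,\qquad s_\lambda'-s_\lambda=\sum_{i<n}\sigma_ix_\lambda^{p^i}.\tag{7}$$
So $w_\lambda$ is a unit of $\hat R$, and there is a ring map $\Gamma_0\to\hat R$.

The elements $t_i$ and $\sigma_i$ equal $\xi_i$ and $\tau_i$ plus terms of higher $A$-degree. Looking at lowest terms shows that $\Gamma_0\to\hat R$ is injective, and remains injective modulo each $x_\lambda$. Therefore
$$(L\otimes_R\Gamma_0)\cap\hat R=\Gamma_0.$$

By (6), it remains to show that $L\otimes_R\Gamma_0=L\cdot A\cdot L'$. By (7) and the Moore determinant, $t_0,\dots,t_{n-1}$ span the same $L$-module as $x_1',\dots,x_n'$. Comparing coefficients of $z^{p^j}$ gives
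$$\xi_j=\Delta^{p^j}t_{n+j}+(\text{an $R$-linear combination of }t_0,\dots,t_{n+j-1}),$$
and $\Delta$ is a unit of $L$. So the $t_i$ span the same $L$-module as the $x_j'$ and $\xi_j$ together. In the same way, the $\sigma_i$ span the same $L$-module as the $s_j'-s_j$ and the $\tau_j$. Over $L$, inverting $w_\lambda$ is the same as inverting $x_\lambda'$. Hence $\Gamma=\Gamma_0$.

Formula (7) gives the right unit. The other structure maps are restricted from the Hopf algebroid $(L,L\otimes A\otimes L)$ of $\Phi^Gb$.

**Flatness and Morita equivalence.** The modules $H\wedge E$ and $H\wedge b$ are flabby, by Lemmas 2.1 and 2.2(c). Each $\Phi^Bb$ is a nonzero $Hk$-module. So Proposition 4.2 shows that $E_*E$ is flat over $E_*$, and that $E_*b$ is faithfully flat over $E_*$.

Each $S^W\wedge E_K$ is a shift of $E_K$. By Lemma 4.1(a), the compact object $E_K$ therefore generates its category of modules. The usual Künneth isomorphism for flat modules follows. Thus $(E_*,E_*E)$ is a flat Hopf algebroid, and the $E$-based Adams spectral sequence has second page $\operatorname{Ext}_{E_*E}(E_*,E_*X)$.

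We now use Hovey's theorem [Ho]. Let $(C,\Sigma)$ be a flat Hopf algebroid and $C\to D$ a ring map such that $C\to\Sigma\otimes_CD$ is faithfully flat. Then base change is an equivalence from $\Sigma$-comodules to $(D\otimes_C\Sigma\otimes_CD)$-comodules. Applied to the projection $E_*\to b_*$, this gives the asserted equivalence, and
$$\operatorname{Ext}_{E_*E}(E_*,E_*X)\cong\operatorname{Ext}_\Gamma(R,b_*X).$$

**Convergence.** The spectrum $E$ is an $H$-algebra, and by (3), $H$ is a finite limit of $E$-modules. So the $E$-nilpotent and $H$-nilpotent completions of $X$ agree. This completion is $p$-complete. Let $J$ be the fibre of $S^0\to H$, which is connective. It suffices to prove that $\lim_sJ^{\wedge s}\wedge X/p=0$.

The mod $p$ Burnside ring of a $p$-group is local Artinian. By Frobenius reciprocity, a power of the Mackey ideal $\ker(\underline\pi_0S^0\to\underline k)$ therefore lies in $(p)$. So each homotopy Mackey functor of $X/p$ has a finite filtration by $\underline k$-modules.

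Consequently each truncation $\tau_{\le m}(X/p)$ is $H$-nilpotent, and its tower is pro-zero. The tower of $\tau_{>m}(X/p)$ consists of $m$-connected spectra. So the limit is $(m-1)$-connected for every $m$, and vanishes. ∎

**Remark.** For $p=2$, Theorem C is a direct analogue of Milnor's description of $A$. A ring map $R\to T$ defines the additive equivariant formal group $\operatorname{Spf}T[z]^\wedge_{(e)}$; see [CGK, Ha]. Its additive functions are the series $f=\sum t_ie_i$. Such a series with linear coefficient $1$ is a coordinate exactly when $f/z$ is a unit, that is, when all the $w_\lambda$ are units. So $\Gamma$ classifies strict additive changes of coordinate.

## 6. Proof of Theorem D

Let $G=C_2\times C_2$, with nontrivial characters $\lambda_1,\lambda_2,\lambda_3$. Base $P$ at $\mathbb P(\lambda_1)$. Infinite smash products are colimits along the inclusions of $S^0$. With $y_i=x_{\lambda_i}^{-1}$, Lemma 3.1 gives
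$$F=k[y_1,y_2,y_3]/(y_1y_2+y_1y_3+y_2y_3).$$

For a representation $U$ and a character $\mu$, we have $\mathbb P(U\oplus\mu)/\mathbb P(U)=S^{U\otimes\mu}$. This gives projective spaces filtrations by representation cells. In particular there is a cofibre sequence
$$S^{\lambda_3}=\mathbb P(\lambda_1\oplus\lambda_2)\to P\to S^{\lambda_1\oplus\lambda_2}.\tag{8}$$

We will construct a map $H\wedge Z\to H\wedge H$, show that it is an equivalence on $\Phi^G$, and conclude by counting dimensions.

### Step 1: construction of the map

Let $U$ be any representation and $i\in\{0,1\}$. The Bredon group $\tilde H^i_G(S^U)=\tilde H^i(S^U/G)$ vanishes unless $U$ is trivial of dimension $i$, because $S^U/G$ is the unreduced suspension of $S(U)/G$. So these groups are always detected nonequivariantly.

Put $\mathbb P=\mathbb P(\infty\rho)$. The collapse maps $\mathbb P(\rho\oplus1)\to S^\rho$ and $\mathbb P(\bar\rho\oplus1)\to S^{\bar\rho}$ extend to classes
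$$\epsilon\colon\mathbb P_+\to S^\rho\wedge H,\qquad\omega\colon\mathbb P_+\to S^{\bar\rho}\wedge H.$$
Indeed, all further cells have the form $S^{\rho\oplus U}$, so the obstructions lie in $\tilde H_G^1(S^U)$ and $\tilde H^0_G(S^U)$ respectively. They vanish nonequivariantly, hence equivariantly.

The Borel cohomology of $\mathbb P$ is $R[z]$. The images of $\epsilon$ and $\omega$ there are $e(z)$ and $e(z)/z$. These are the only nonzero classes of their degrees that vanish on $\mathbb P(\rho)$ and $\mathbb P(\bar\rho)$ respectively.

For $j\ge1$, the quotient $T=\mathbb P(j\rho\oplus\bar\rho)/\mathbb P(j\rho)$ is the Thom space of $\operatorname{Hom}(\ell,j\rho)$ over $P$, where $\ell$ is the tautological line bundle. Its cells are $S^{j\rho\oplus U}$ for $U=0,\ \lambda_3,\ \lambda_1\oplus\lambda_2$.

Since $\tilde H_G^1(S^U)=0$ for these $U$, the unit class on the bottom cell extends to $T\to S^{j\rho}\wedge H$. Over a point with stabilizer $B$, the fibre is isomorphic to $j\rho|_B$. The class restricts there to an element of $\pi_0^BH=k$, which is nonzero because $P$ is connected. So it is a Thom class, and
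$$H\wedge T\simeq H\wedge S^{j\rho}\wedge P_+.$$

The connecting map $T\to\Sigma H\wedge\mathbb P(j\rho)_+$ is null. To see this, note that each cell $S^U$ of $\mathbb P(j\rho)_+$ satisfies $1\oplus U\subset j\rho$. By the vanishing of $\tilde H^0_G$, the map is detected by its component from the bottom cell of $T$ to the top cell of $\mathbb P(j\rho)$. That component is a mod 2 cellular differential of real projective space, hence zero.

Choosing a splitting gives a map
$$\gamma_j\colon S^{j\rho}\wedge P_+\to H\wedge\mathbb P(j\rho\oplus\bar\rho)_+\to H\wedge\mathbb P_+.$$
Define
$$\Xi_i\colon S^{V_i}\to H\wedge H\quad(i\ge1),\qquad\Theta_i\colon S^{V_i+1}\wedge P_+\to H\wedge H\quad(i\ge0)$$
as follows. The map $\Xi_i$ is the desuspension of $(1\wedge\epsilon)\gamma_{2^i}$, restricted to the base point of $P$. The map $\Theta_i$ is the desuspension of $(1\wedge\omega)\gamma_{2^i}$.

Stably $P_+\simeq S^0\vee P$, so $\Theta_i$ has components on $S^{V_i+1}$ and on $S^{V_i+1}\wedge P$. Multiplying these components and the powers of the $\Xi_i$ defines a module map
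$$\Psi\colon H\wedge Z\to H\wedge H.$$

### Step 2: $\Psi$ is an isomorphism on $\pi_*\Phi^G$

Both sides are bounded below and free over the connected graded ring $F$. So we may work modulo $F_{>0}$, where the target becomes $A\otimes F'$.

The fixed set $\mathbb P^G$ has one component $\mathbb{RP}^\infty$ for each $\lambda\in G^*$, and the Borel class $z$ restricts to $z+x_\lambda$ on it. Modulo $F_{>0}$, the map $\gamma_j$ sends the sphere over the fixed point $\mathbb P(\lambda_m)$ to the degree $j$ generator of the $\lambda_m$-component. On that component, $\Phi^G\epsilon$ and $\Phi^G\omega$ are the power series
$$h(z)=\frac{e(z)}{\Delta}=z\prod_{r=1}^3(1+y_rz)\qquad\text{and}\qquad\frac{y_m\,h(z)}{1+y_mz}.$$
By Milnor's formula, a class $g(z)$ sends the degree $j$ generator to the coefficient of $z^j$ in $g'(\xi(z))$. Here the prime is applied to the coefficients of $g$.

Since $h$ is additive, we obtain
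$$h'(\xi(z))=z+\sum_{i\ge1}\Xi_iz^{2^i}.$$
So $\Xi_i\equiv\xi_i$ modulo $F'_{>0}$, and $A\otimes F'=F'[\Xi_1,\Xi_2,\dots]$. Source and target are now free over $k[\Xi_1,\Xi_2,\dots]$, so we may also work modulo the $\Xi_i$.

Put $\zeta=\xi(z)$. Then $z=h'(\zeta)$ and $dz=d\zeta$. For $j=2^i$, the series $h'(\zeta)^{-j}$ equals $\zeta^{-j}$ plus a power series. Hence the value of $\Theta_i$ at the fixed point $\mathbb P(\lambda_m)$ is
$$\operatorname{Res}_{z=0}\frac{y_m'\,dz}{(1+y_m'\zeta)\,z^{j}}=\operatorname{Res}_{\zeta=0}\frac{y_m'\,d\zeta}{(1+y_m'\zeta)\,\zeta^{j}}=(y_m')^{2^i}.$$

Put $f=y_1'+y_2'$ and $g=y_1'+y_3'$. The defining relation of $F'$ reads $(y_1')^2=fg$. The factor $S^0\vee S^1$ of $Z$ contributes $1$ and $y_1'$. The $i$-th factor of the last smash product contributes
$$1,\qquad f^{2^i},\qquad g^{2^i},\qquad (y_1')^{2^{i+1}}=(fg)^{2^i}.$$
By binary expansion, the products of these elements are exactly the monomials $(y_1')^\delta f^ag^c$ with $\delta\in\{0,1\}$ and $a,c\geq0$. These form a basis of $F'$.

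### Step 3: counting

Let $N$ be flabby. The first map in (8) is injective on the mod 2 homology of every fixed set. By (2), it is injective on every $\pi_*^B(N\wedge-)$. So (8) induces short exact sequences, and $N\wedge P$ is flabby. It follows that $H\wedge Z$ is flabby. By Step 2 and (2), $\Psi$ is injective on each $\pi_*^G(S^W\wedge-)$.

Let $B$ have index $r=1,2$ or $4$. Then $\tilde H_*(P^B)$ has a basis in degrees $(d_1,d_2)=(0,0)$, $(0,1)$ or $(1,2)$ respectively. In each case $d_1+d_2=r-1$, so
$$[\tilde H_*Z^B]=(1+q)\prod_{i\ge1}\frac1{1-q^{r(2^i-1)}}\prod_{i\ge0}\big(1+q^{r2^i-d_1}\big)\big(1+q^{r2^i-d_2}\big).$$
Use $\prod_{i\ge0}(1+q^{2^i})=(1-q)^{-1}$ and $[A]=\prod_{i\ge1}(1-q^{2^i-1})^{-1}$. The three cases become $[A]\phi_2$, $[A]\phi_1$ and $[A]$.

Thus $H\wedge Z$ and $H\wedge H$ have the same Poincaré series on all geometric fixed points. By Lemma 2.4, $\Psi$ is bijective on every $\pi_*^G(S^W\wedge-)$. By Lemma 4.1(a), it is an equivalence. This proves **D(1)**.

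### Collapse

Let $\mathcal P=\widetilde{H\wedge P}$. By Step 3, it is an extension of $\mathcal O(\lambda_1\oplus\lambda_2)$ by $\mathcal O(\lambda_3)$.

By D(1), the spectral sequence of Theorem B is a direct sum of those of modules $S^\beta\wedge H\wedge P^{\wedge m}$. Their sheaves are the vector bundles $\mathcal N=\mathcal P^{\otimes m}(\beta)$. The only possible differential goes from $H^0(Y,\mathcal N)$ to $H^2(Y,\mathcal N)$. We show that one of these groups vanishes.

Let $D\cong\mathbb P^1$ be the divisor $a_{\lambda_1}=0$, which is the variety attached to $\ker\lambda_1$. On $D$, the bundle $\mathcal O(\lambda_1)$ has degree $0$, while $\mathcal O(\lambda_2)$ and $\mathcal O(\lambda_3)$ have degree $1$. So there is a single integer $d$ such that every $\mathcal N(j\lambda_1)|_D$, $j\in\mathbb Z$, is an iterated extension of line bundles of degree $d$.

If $d<0$, every section of $\mathcal N$ vanishes to infinite order along $D$. Hence $H^0(Y,\mathcal N)=0$.

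If $d\ge0$, all these restrictions have zero $H^1$. Hence $H^2(Y,\mathcal N)$ injects into
$$\operatorname{colim}_jH^2(Y,\mathcal N(j\lambda_1))=H^2(Y\setminus D,\mathcal N).$$
This group vanishes, because $Y\setminus D$ is proper over $\mathbb A^1$ with one-dimensional fibres. This proves **D(2)**.

### Failure of global flatness

Suppose that $\pi_\star^G(H\wedge H)$ is flat over $\pi_\star^GH$ for some $n\ge2$. By Lazard's theorem, $\mathcal A$ is then a filtered colimit of finite sums of line bundles $\mathcal O(\alpha)$. By the base change formula of Proposition 4.2, the same holds for a Klein subgroup. So we may assume $n=2$.

By D(1), a shift of the coherent sheaf $\mathcal P$ is a summand of $\mathcal A$. It is therefore a summand of one of these finite sums. By the Krull–Schmidt theorem,
$$\mathcal P\cong\mathcal O(\alpha_1)\oplus\mathcal O(\alpha_2).$$

For $B\le G$, consider the point of $Y$ given by $R_B\to\pi_*\Phi^BH\to k$. The fibre of $\mathcal P$ there is $\tilde H_*(P^B)$. The fibre of $\mathcal O(\alpha)$ lies in degree $\dim\alpha^B$, and these degrees determine $\alpha$.

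The sheaf $\mathcal O\oplus\mathcal P=\widetilde{H\wedge P_+}$ is invariant under an automorphism of $G$ of order three. By uniqueness in the Krull–Schmidt theorem, that automorphism fixes both $\alpha_i$. So $\alpha_i=j_i+m_i\bar\rho$ for integers $j_i,m_i$.

Taking $B=G$ gives $j_i=0$. Taking $B=0$ then gives $\{3m_1,3m_2\}=\{1,2\}$, which is impossible. This proves **D(3)**. ∎
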